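\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CD{{\mathcal D}}
\def\CM{{\mathcal M}}
\def\CO{{\mathcal O}}
\def\la{\langle}
\def\ra{\rangle}
\def\proj{\operatorname{proj}}

\begin{document}

\title[The critical index for reflection invariant weights]
{The critical index for almost everywhere convergence of orthogonal
expansions with reflection invariant weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical index for the almost everywhere convergence of the
Ces\`aro means of $h$-harmonic expansions on the unit sphere of $\RR^{d+1}$,
for every finite reflection group and every nonzero multiplicity function
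$\kappa\ge0$. It equals $(d-1)/2$ plus the largest total multiplicity of the
mirrors through a point of the sphere. At this index the maximal Ces\`aro
operator is of weak type $(1,1)$. Below it, one nonnegative integrable
function has unbounded means at every point. We also find the critical index
for norm convergence and, when the roots of positive multiplicity have rank at
least $d$, for almost everywhere convergence in $L^p$ with $p$ near $1$.
The results extend to the unit ball and the simplex.
\end{abstract}

\maketitle

\section{Introduction}

Let $S^d$, $d\ge1$, be the unit sphere of $\RR^{d+1}$, with geodesic distance
$d(x,y)$ and surface measure $d\omega$. Fix a positive root system $R_+$ with
$\la v,v\ra=2$ for $v\in R_+$, and let $G$ be the group generated by the
reflections $\sigma_vx=x-\la x,v\ra v$. Let $\kappa_v\ge0$ be multiplicities
that agree on conjugate reflections. We assume throughout that they are not all
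zero. Put
$$
h_\kappa(x)=\prod_{v\in R_+}|\la x,v\ra|^{\kappa_v},\qquad
\gamma_\kappa=\sum_{v\in R_+}\kappa_v,\qquad
\lambda=\lambda_\kappa=\gamma_\kappa+\frac{d-1}2 .
$$
We write $dm$ for the probability measure proportional to $h_\kappa^2d\omega$,
and $\|\cdot\|_p$ for the norm of $L^p(h_\kappa^2)=L^p(dm)$. If $Y_n$ is the
orthogonal projection onto Dunkl's $h$-harmonics of degree $n$, the Ces\`aro
means of order $\delta\ge0$ and their maximal operator are
$$
S_n^\delta f=\frac1{A_n^\delta}\sum_{k=0}^nA_{n-k}^\delta Y_kf,\qquad
A_n^\delta=\binom{n+\delta}{n},\qquad S_*^\delta f=\sup_n|S_n^\delta f| .
$$

Xu \cite{X05} introduced a maximal function $\CM_\kappa$ adapted to these
expansions, proved a substitute for the weak type $(1,1)$ inequality, and
obtained $S_n^\delta f\to f$ almost everywhere for $f\in L^1(h_\kappa^2)$ and
$\delta>\lambda_\kappa$. The usual weak type inequality for $\CM_\kappa$ was
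proved by Dai and Xu \cite{DX07}. As far as we know, $\delta>\lambda_\kappa$
has remained the best condition for a general group. More is known for
$G=\ZZ_2^{d+1}$, where $h_\kappa=\prod|x_i|^{\kappa_i}$ and the kernels have
explicit integral formulas. There the critical index for norm convergence is
$\lambda_\kappa-\min_i\kappa_i$ (\cite{LX}; see also \cite{DX09}). Dai, Wang
and Ye \cite{DWY} showed that it is also the critical index for almost
everywhere convergence, as expected in \cite{X05}. They proved a weak type
estimate at that index, with a logarithmic loss when at least two of the
$\kappa_i$ vanish. For the symmetric group, summability below $\lambda_\kappa$
was obtained in \cite{X20} for continuous functions at the coordinate vectors.

In this paper we settle the problem for all reflection groups. Define
\begin{equation}\label{index}
\gamma(y)=\sum_{v\in R_+:\ \la y,v\ra=0}\kappa_v,\qquad
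\gamma^*=\max_{y\in S^d}\gamma(y),\qquad
\delta_\kappa=\frac{d-1}2+\gamma^* .
\end{equation}
Our main result (Theorems \ref{thm:weak} and \ref{thm:div}) is that
\emph{$S_n^\delta f\to f$ almost everywhere for all $f\in L^1(h_\kappa^2)$ if
and only if $\delta\ge\delta_\kappa$, and that $S_*^\delta$ is of weak type
$(1,1)$ in exactly the same range}. There is no logarithmic loss, and for
$\delta<\delta_\kappa$ divergence can take place at every point. The assumption
$\kappa\not\equiv0$ is needed, since ordinary spherical harmonic expansions can
diverge almost everywhere at the index $(d-1)/2$ (see \cite{CFZ}).

We have $\delta_\kappa<\lambda_\kappa$ precisely when the roots of positive
multiplicity span $\RR^{d+1}$. For $\ZZ_2^{d+1}$ we recover
$\lambda_\kappa-\min_i\kappa_i$. For the root system $A_{d+1}$ in $\RR^{d+1}$
we get $\delta_\kappa=\lambda_\kappa-(d+1)\kappa$. For a dihedral group on the
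circle, $\delta_\kappa$ is the largest multiplicity.

The same estimates show that the means converge in $L^1(h_\kappa^2)$, or in
$C(S^d)$, if and only if $\delta>\delta_\kappa$, and they give the critical
index at each individual point (Theorem \ref{thm:norm}). This proves one
conjecture of \cite{X20} and disproves another. When the roots of positive
multiplicity have rank at least $d$, we also obtain the critical index for
almost everywhere convergence in $L^p(h_\kappa^2)$ for an explicit interval of
$p>1$ (Theorem \ref{thm:Lp}). We do not determine it for all $1<p<2$.

No formula for the intertwining operator is used. Instead, we estimate the
Poisson kernel for complex values of its parameter, by means of a linear
differential system satisfied by its values on an orbit of $G$. This system is
a Laplace transform of the one that de Jeu \cite{dJ} used, together with an
energy inequality, to bound the Dunkl kernel. The latter system also underlies
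the asymptotics in \cite{RdJ} and the recent uniform bounds in \cite{L,CLWW}.

Section 2 treats the sphere. The unit ball and the simplex are the subjects of
Section 3 and Section 4.

\section{Ces\`aro means and almost everywhere convergence on $S^d$}

\subsection{Background}
Functions to be expanded are real valued. We write $A\lesssim B$ if $A\le cB$,
where $c$ depends only on $d$, $R_+$, $\kappa$ and other fixed parameters, and
$A\sim B$ if also $B\lesssim A$. The symbol $\chi(\cdot)$ is the indicator of a
condition, and
$$
b=\frac{d+1}2=\lambda+1-\gamma_\kappa .
$$

We recall the facts we need about $h$-harmonics; see \cite{DuX}. The Dunkl
operators are
$$
\CD_if(x)=\partial_if(x)+\sum_{v\in R_+}\kappa_vv_i
\frac{f(x)-f(\sigma_vx)}{\la x,v\ra},
$$
and the $h$-harmonics are the homogeneous polynomials annihilated by
$\sum\CD_i^2$. The intertwining operator $V_\kappa$ preserves homogeneous
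polynomials of each degree and satisfies $V_\kappa1=1$ and
$\CD_iV_\kappa=V_\kappa\partial_i$. By R\"osler's theorem \cite{R},
$V_\kappa f(x)=\int f\,d\mu_x$, where $\mu_x$ is a probability measure supported
in the convex hull of $Gx$. For $x,y\in S^d$ let $\nu_{x,y}$ be the image of
$\mu_x$ under $\la\cdot,y\ra$. It is a probability measure on
$[-1,\max_{w\in G}\la wx,y\ra]$.

By \cite{X97}, the kernel of $Y_n$ with respect to $dm$ is
$P_n(x,y)=\frac{n+\lambda}{\lambda}\int C_n^\lambda\,d\nu_{x,y}$, where
$C_n^\lambda$ is the Gegenbauer polynomial. This kernel is symmetric,
$P_n(wx,wy)=P_n(x,y)$ for $w\in G$, and $P_n(-x,y)=(-1)^nP_n(x,y)$. For
complex $|r|<1$ the Poisson kernel is
\begin{equation}\label{poisson}
P(r;x,y)=\sum_{n\ge0}r^nP_n(x,y)
=\int\frac{1-r^2}{(1-2rt+r^2)^{\lambda+1}}\,d\nu_{x,y}(t).
\end{equation}
Let $P_rf=\sum r^nY_nf$ be the corresponding operator. Then
\begin{equation}\label{gen}
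\sum_{n\ge0}A_n^\delta S_n^\delta f(x)\,r^n=(1-r)^{-\delta-1}P_rf(x).
\end{equation}
Given $N\ge1$ and $0\le\theta\le\pi/2$, we use the notation
\begin{equation}\label{rtau}
r=e^{i\theta-1/N},\qquad \tau=\theta+1/N,
\end{equation}
so that $|1-r^2|\sim\tau$, and we define
\begin{align*}
J_N^\delta f(x)&=N^{-\delta}\int_0^{\pi/2}\tau^{-\delta-1}|P_rf(x)|\,d\theta,\\
I_N^\delta(x,y)&=N^{-\delta}\int_0^{\pi/2}\tau^{-\delta-1}|P(r;x,y)|\,d\theta .
\end{align*}
Apply Cauchy's formula to \eqref{gen} on the circle of radius $e^{-1/N}$. Since
$|1-r^2|\le2|1-r|$, $P_{-r}f(x)=P_rf(-x)$ and $P_{\bar r}f=\overline{P_rf}$,
we obtain
\begin{equation}\label{cauchy}
|S_n^\delta f(x)|\lesssim J_N^\delta f(x)+J_N^\delta f(-x),\qquad N/2\le n\le N.
\end{equation}
In the same way, the kernel $K_n^\delta(x,y)$ of $S_n^\delta$ is bounded by a
multiple of $I_N^\delta(x,y)+I_N^\delta(-x,y)$.

The geometry of the mirrors enters through the functions
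\begin{gather*}
\eta(x)=\min_{v\in R_+}|\la x,v\ra|,\qquad
\gamma_t(x)=\sum_{|\la x,v\ra|\le t}\kappa_v,\\
h(x,t)=\prod_{v\in R_+}(|\la x,v\ra|+t)^{\kappa_v},\qquad
\Omega(x,t)=t^dh(x,t)^2,
\end{gather*}
which are even and $G$-invariant in $x$. Integrating one root at a time gives
\begin{equation}\label{count}
\exp\int_s^t\gamma_u(x)\frac{du}u\sim\frac{h(x,t)}{h(x,s)},\qquad 0<s\le t.
\end{equation}
For each $y$ we have $\gamma_t(y)=\gamma(y)$ for small $t$. By compactness there
is a constant $c_*\in(0,1)$ such that
\begin{equation}\label{cstar}
\gamma_{c_*}(y)\le\gamma^*\qquad\text{for all }y\in S^d .
\end{equation}
Let $B(x,t)=\{y:d(x,y)\le t\}$. Clearly $\Omega(x,2t)\sim\Omega(x,t)$, and
$h(y,t)\sim h(x,t)$ for $y\in B(x,t)$. The part of $B(x,t)$ within distance
$\varepsilon t$ of a mirror has surface measure $\lesssim\varepsilon t^d$.
Hence
\begin{equation}\label{thin}
m(B(x,t))\lesssim\Omega(x,t),\qquad
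m\{y\in B(x,t):\eta(y)\le\varepsilon t\}\lesssim\varepsilon\,\Omega(x,t).
\end{equation}
By the usual covering argument, the Hardy--Littlewood maximal function
$$
Mf=\sup_{t>0}M_tf,\qquad M_tf(x)=\frac1{\Omega(x,t)}\int_{B(x,t)}|f|\,dm,
$$
is of weak type $(1,1)$ and bounded on $L^p(h_\kappa^2)$ for $p>1$.

\subsection{The Poisson kernel in the complex disc}
Let $\CO\subset S^d$ be a finite $G$-invariant set and let $y\in S^d$. For
$\xi\in\CO$ and $a>0$ put
$$
u_\xi=\la\xi,y\ra,\qquad H_\xi^a(z)=\int(z-t)^{-a}d\nu_{\xi,y}(t),\qquad
H_\xi=H_\xi^{\lambda+1},
$$
using the principal branch. These functions are holomorphic off
$(-\infty,\max_\xi u_\xi]$.

\begin{lem}\label{lem:ode}
For $\xi\in\CO$,
\begin{equation}\label{ode}
(z-u_\xi)\frac{d}{dz}H_\xi^a=-(a-\gamma_\kappa)H_\xi^a
-\sum_{v\in R_+}\kappa_vH_{\sigma_v\xi}^a .
\end{equation}
\end{lem}

\begin{proof}
The function $p=V_\kappa[\la\cdot,y\ra^k]$ is homogeneous of degree $k$.
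Compute $\sum x_i\CD_ip(x)$ from the definition of $\CD_i$ and from the
intertwining relation. This gives
$$
kp(x)+\sum_v\kappa_v\big(p(x)-p(\sigma_vx)\big)
=k\la x,y\ra V_\kappa[\la\cdot,y\ra^{k-1}](x).
$$
Therefore
$$
\int\big[(t-u_\xi)\varphi'(t)+\gamma_\kappa\varphi(t)\big]d\nu_{\xi,y}(t)
=\sum_v\kappa_v\int\varphi\,d\nu_{\sigma_v\xi,y}
$$
for polynomials $\varphi$, and by approximation for all $\varphi$ that are
$C^1$ on $[-1,\max_\xi u_\xi]$. Take $\varphi(t)=(z-t)^{-a}$, for which
$(t-u_\xi)\varphi'=-(z-u_\xi)\partial_z\varphi-a\varphi$.
\end{proof}

The next lemma says that a root contributes to the growth of $H_\xi$ only when
it joins two singular points of \eqref{ode} that are both close to $z$.

\begin{lem}\label{lem:growth}
Let $\CO$ be an orbit of $G$, and let $z$ be nonreal with $|z|\le2$. Put
$u=\operatorname{Re}z$, $\Delta=\min_\xi|z-u_\xi|$, and
$$
D_{\xi,v}=|u-u_\xi|+|u-u_{\sigma_v\xi}|,\qquad
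\Gamma(s)=\max_{\xi\in\CO}\sum_{v:\ D_{\xi,v}\le s}\kappa_v .
$$
Then, uniformly in $\CO$, $y$ and $z$,
$$
\max_{\xi\in\CO}|H_\xi(z)|\lesssim
\Delta^{-b}\exp\int_\Delta^3\Gamma(s)\frac{ds}s .
$$
\end{lem}

\begin{proof}
By conjugation we may assume $s_0=\operatorname{Im}z>0$. Fix an integer
$k>\gamma_\kappa$, let $a=\lambda+1+k$, and consider the vector
$F(s)=(H_\xi^a(u+is))_{\xi\in\CO}$. Define a matrix $T$ by
$$
(TF)_\xi=(b+k)F_\xi+\sum_v\kappa_vF_{\sigma_v\xi}.
$$
Each $\sigma_v$ acts on $\CO$ as an involution. Hence $T$ is real and symmetric,
with eigenvalues in $[b+k-\gamma_\kappa,b+k+\gamma_\kappa]$, and the energy
$E(s)=\la TF(s),F(s)\ra$ is comparable to $\|F(s)\|^2$.

Let $\Lambda$ be the diagonal matrix with entries
$e_\xi=s/|u+is-u_\xi|\le1$. By \eqref{ode},
$F_\xi'=-i(TF)_\xi/(u+is-u_\xi)$, so that
$$
E'=2\operatorname{Re}\la F',TF\ra=-\frac2s\|\Lambda TF\|^2
\ge-\frac2s\|\Lambda T^{1/2}\|^2E=-\frac2s\|\Lambda T\Lambda\|\,E .
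$$
The matrix $\Lambda T\Lambda$ is symmetric with nonnegative entries, so its norm
is at most its largest row sum. Let $\Delta_0=\min_\xi|u-u_\xi|\le3$. Since
$e_\xi^2\le s^2/(s^2+\Delta_0^2)$ and
$e_\xi e_{\sigma_v\xi}\le\min\{1,2s/D_{\xi,v}\}$, we get
$$
\|\Lambda T\Lambda\|\le\frac{(b+k)s^2}{s^2+\Delta_0^2}+\Gamma(s)
+\sum_{(\xi,v):\ D_{\xi,v}>s}\frac{2\kappa_vs}{D_{\xi,v}} .
$$
The integral of the last sum against $ds/s$ on $(0,\infty)$ is at most
$2\gamma_\kappa\#G$. Also $|F_\xi(s)|\le s^{-a}$, so $E(3)\lesssim1$.
Gronwall's inequality now gives
$$
\|F(s)\|\lesssim(\Delta_0+s)^{-b-k}\exp\int_{s_0}^3\Gamma(t)\frac{dt}t
$$
for $s_0\le s\le3$. For $s\ge3$ the same bound follows from
$|F_\xi(s)|\le s^{-a}$.

By the beta integral, $H_\xi(z)$ is a constant multiple of
$\int_0^\infty F_\xi(s_0+s)s^{k-1}ds$. As $\Delta_0+s_0\sim\Delta$, we obtain
the stated estimate with $s_0$ as the lower limit of integration. This limit
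can be replaced by $\Delta$, because $\Gamma=0$ on $(0,\Delta_0)$,
$\Gamma\le\gamma_\kappa$, and $\max\{s_0,\Delta_0\}\ge\Delta/\sqrt2$.
\end{proof}

For $x,y\in S^d$ and $r,\tau$ as in \eqref{rtau}, define
$$
\rho=\min_{\xi\in Gx}d(\xi,y),\qquad L=\tau+\rho,\qquad
\ell=\frac1N+\min_{\xi\in Gx}|\theta-d(\xi,y)|,
$$
and
$$
\Phi_g=\frac{\tau}{L\,\Omega(x,L)}\Big(\frac L\ell\Big)^{b+g}.
$$
Note that $\ell\le L$.

\begin{prop}\label{prop:poisson}
Fix $c_0\in(0,1)$ and $g\ge0$. With constants independent of $x,y,N,\theta$,
\begin{enumerate}
\item[(i)] $|P(r;x,y)|\lesssim\Phi_0$ if $3\tau<\eta(x)$;
\item[(ii)] $|P(r;x,y)|\lesssim\Phi_g$ if $3\tau\le c_0$ and
$\gamma_{c_0}(y)\le g$;
\item[(iii)] $|P(r;x,y)|\lesssim\ell^{-b-g}/h_\kappa(x)$ if $3\tau\ge c_0$ and
$\gamma_{c_0}(y)\le g$;
\item[(iv)] $|P(r;x,y)|\lesssim\ell^{-b}/h(y,\ell)$ if $3\tau\ge c_0$ and
$\eta(x)\ge c_0$.
\end{enumerate}
\end{prop}

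\begin{proof}
By continuity we may assume $\theta>0$. We apply Lemma \ref{lem:growth} with
$\CO=Gx$ and $z=(r+r^{-1})/2=\cos(\theta+i/N)$. Here $|z|\le2$ and
$|1-z|\le\tau^2$. Since $1-2rt+r^2=2r(z-t)$, formula \eqref{poisson} gives
$|P(r;x,y)|\sim\tau|H_x(z)|$. With $\theta_\xi=d(\xi,y)$ and
$\zeta=\theta+i/N$,
$$
|z-u_\xi|=2\Big|\sin\frac{\zeta-\theta_\xi}2\Big|
\Big|\sin\frac{\zeta+\theta_\xi}2\Big|
\sim\Big(|\theta-\theta_\xi|+\frac1N\Big)(\tau+\theta_\xi).
$$
Thus $\Delta\gtrsim L\ell$.

Suppose that $D_{\xi,v}\le s$. As
$u_\xi-u_{\sigma_v\xi}=\la\xi,v\ra\la y,v\ra$, we have
\begin{equation}\label{prod}
|\la\xi,v\ra|\,|\la y,v\ra|\le s .
\end{equation}
Moreover $\|\xi-y\|^2=2(1-u_\xi)\le2(\tau^2+s)$, and the same bound holds for
$\|\sigma_v\xi-y\|^2=\|\xi-\sigma_vy\|^2$. By the triangle inequality, both
$\|\xi-\sigma_v\xi\|$ and $\|y-\sigma_vy\|$ are at most $2\sqrt{2(\tau^2+s)}$.
Therefore
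\begin{equation}\label{near}
|\la\xi,v\ra|,\ |\la y,v\ra|\le3\max\{\tau,\sqrt s\}.
\end{equation}

Consider (i) and (ii), taking $g=0$ in case (i). By \eqref{near}, in both cases
$\Gamma(s)\le g$ for $s\le\tau^2$, and $\Gamma(s)\le\gamma_{3\sqrt s}(x)$ for
$s\ge\tau^2$. Let $\Delta_1=\max\{\Delta,\tau^2\}$. Since
$1-\cos\rho\le\tau^2+\Delta$, we have $\Delta_1\gtrsim L^2$. Since
$\Delta\gtrsim L\ell$, we have $\Delta_1/\Delta\lesssim L/\ell$. Splitting the
integral at $\Delta_1$ and using \eqref{count}, we find
$$
\exp\int_\Delta^3\Gamma(s)\frac{ds}s\lesssim
\Big(\frac L\ell\Big)^{g}\frac1{h(x,L)^2}.
$$
Together with $\Delta^{-b}\lesssim L^{-d-1}(L/\ell)^b$, this proves (i) and
(ii).

If $3\tau\ge c_0$, then $\Delta\gtrsim\ell$. By \eqref{prod},
$\Gamma(s)\le\gamma_{c_0}(y)+\gamma_{s/c_0}(x)$, and
$\Gamma(s)\le\gamma_{s/c_0}(y)$ when $\eta(x)\ge c_0$. These two bounds and
\eqref{count} give (iii) and (iv).
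\end{proof}

The maximal function of \cite{X05} can be written as
$$
\CM_\kappa f(x)=\sup_{0<\theta\le\pi}
\frac{\int|f(y)|\,\nu_{x,y}([\cos\theta,1])\,dm(y)}
{\int\nu_{x,y}([\cos\theta,1])\,dm(y)},
$$
where the denominator is comparable to $\theta^{2\lambda+1}$ by
\cite[(2.8)]{X05}. For real $r$ the proposition gives the following pointwise
bounds. The second was proved for $\ZZ_2^{d+1}$ in \cite{DX07}; for Euclidean
analogues see \cite{ADH}.

\begin{cor}\label{cor:real}
For $0\le r<1$,
\begin{equation}\label{real}
0\le P(r;x,y)\lesssim\frac{1-r}{(1-r+\rho)\,\Omega(x,1-r+\rho)} .
\end{equation}
Consequently, $\CM_\kappa f(x)\lesssim\sup_{0\le r<1}P_r|f|(x)\lesssim
\sum_{w\in G}Mf(wx)$.
\end{cor}

\begin{proof}
For $r$ near $1$ use (ii) with $c_0=c_*$, $g=\gamma^*$ and $\theta=0$, so that
$\ell=L$. For the remaining $r$ the kernel is bounded. Summing \eqref{real} over
dyadic ranges of $\rho$ bounds $P_r|f|$ as stated. Finally, for $r=1-\theta/\pi$
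the integrand in \eqref{poisson} is $\gtrsim\theta^{-2\lambda-1}$ on
$[\cos\theta,1]$.
\end{proof}

\subsection{The maximal Ces\`aro operator}
We now integrate the estimates of Proposition \ref{prop:poisson} in $\theta$.

\begin{prop}\label{prop:kernel}
Fix $c_0\in(0,1)$, $g>0$ and $\delta=\frac{d-1}2+g+\beta$ with $\beta\ge0$.
Let $\varepsilon=\frac12\min\{g,1\}$ and $t_j=2^j/N$. If
$\gamma_{c_0}(y)\le g$, then
\begin{equation}\label{kernel}
I_N^\delta(x,y)\lesssim\sum_{j\ge1}\frac{\chi(\rho\le t_j)}{\Omega(x,t_j)}
\Big[2^{-\varepsilon j}+2^{-\beta j}\chi\big(\eta(x)\le3t_j\big)\Big]
+\frac1{h_\kappa(x)} .
\end{equation}
For every $y\in S^d$, the part of $I_N^\delta(x,y)$ on which $3\tau<\eta(x)$ is
bounded by a multiple of
$\sum_{j\ge1}2^{-\varepsilon j}\chi(\rho\le t_j)/\Omega(x,t_j)$.
\end{prop}

\begin{proof}
For $q>0$ we have $b+q>1$, so that
$\int_0^{\pi/2}\ell^{-b-q}d\theta\lesssim N^{b+q-1}$. By (iii), the range
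$3\tau\ge c_0$ therefore contributes $\lesssim N^{-\beta}/h_\kappa(x)$.

Let $\Theta_j=\{\theta:t_{j-1}\le L<t_j\}$ for $j\ge1$. These sets cover
$[0,\pi/2]$, and $\rho,\tau\le t_j$ on $\Theta_j$. We claim that for $q>0$,
\begin{equation}\label{shell}
N^{-\delta}\int_{\Theta_j}\tau^{-\delta-1}\Phi_q\,d\theta\lesssim
\frac{2^{-\varepsilon j}+2^{(b+q-1-\delta)j}}{\Omega(x,t_j)} .
\end{equation}
The left side is comparable to $\Omega(x,t_j)^{-1}$ times
$$
\frac1{t_j}\int_{\Theta_j}(N\tau)^{-\delta}\Big(\frac L\ell\Big)^{b+q}d\theta .
$$
Where $\tau\le L/3$, we have $\ell\ge\rho-\theta\ge L/3$ and
$(N\tau)^{-\delta}\le(N\theta)^{-\varepsilon}$, so this part is
$\lesssim2^{-\varepsilon j}$. Where $\tau>L/3$, we have $N\tau\sim2^j$, so this
part is $\lesssim2^{-j\delta}(Nt_j)^{b+q-1}$. This proves \eqref{shell}.

In the range $3\tau<\eta(x)$ use (i), $\Phi_0\le\Phi_{g/2}$, and \eqref{shell}
with $q=g/2$. The exponent $b+q-1-\delta$ is then at most $-\varepsilon$, which
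proves the last assertion. In the range $\eta(x)\le3\tau\le c_0$ use (ii) and
\eqref{shell} with $q=g$. The exponent is then $-\beta$, and this range meets
$\Theta_j$ only if $\eta(x)\le3t_j$.
\end{proof}

At the critical index $\beta=0$, and the second term in the brackets does not
decay in $j$. It is present, however, only when $x$ is close to a mirror. We
exploit this by a covering argument in the spirit of Sj\"ogren \cite{Sj}.

\begin{thm}\label{thm:weak}
If $\delta\ge\delta_\kappa$, then for $f\in L^1(h_\kappa^2)$ and $\alpha>0$,
$$
m\{x\in S^d:S_*^\delta f(x)>\alpha\}\le c\,\frac{\|f\|_1}\alpha ,
$$
and $S_n^\delta f(x)\to f(x)$ for almost every $x\in S^d$.
\end{thm}

\begin{proof}
Apply \eqref{kernel} with $c_0=c_*$ and $g=\gamma^*>0$. Suppose that
$\eta(x)>0$, which is true almost everywhere, and put
$F_k(x)=M_{2^k\eta(x)}f(x)$. If $\eta(x)\le3t_j$, there is a $k\ge0$ with
$t_j\le2^k\eta(x)\le3t_j$, and each $k$ arises from at most two values of $j$.
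Hence
\begin{equation}\label{domination}
\sup_{N\ge1}J_N^\delta f(x)\lesssim
\sum_{w\in G}\Big[Mf(wx)+\sum_{k\ge0}F_k(wx)\Big]+\frac{\|f\|_1}{h_\kappa(x)} .
\end{equation}
The function $1/h_\kappa$ belongs to $L^1(dm)$, and $m$ is invariant under $G$
and under $x\mapsto-x$. By \eqref{cauchy}, it remains to prove a weak type
bound for $\sum_kF_k$.

Let $U=\{x:\eta(x)>0,\ F_k(x)>\alpha\}$. Apply Vitali's lemma to the caps
$B(x,2^k\eta(x))$, $x\in U$. It yields disjoint caps $B(x_i,s_i)$ from this
family such that, for each $x\in U$, the cap $B(x,2^k\eta(x))$ meets some
$B(x_i,s_i)$ with $2^k\eta(x)\le2s_i$. Thus
$$
U\subset\bigcup_i\{x\in B(x_i,3s_i):\eta(x)\le2^{1-k}s_i\}.
$$
By \eqref{thin},
$$
m(U)\lesssim2^{-k}\sum_i\Omega(x_i,s_i)
\le\frac{2^{-k}}\alpha\sum_i\int_{B(x_i,s_i)}|f|\,dm
\le2^{-k}\frac{\|f\|_1}\alpha .
$$
Since $\sum_{k\ge0}2^{-k/2}<4$, it follows that
$$
m\Big\{\sum_kF_k>\alpha\Big\}\le\sum_km\{F_k>2^{-k/2}\alpha/4\}
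\lesssim\frac{\|f\|_1}\alpha .
$$
Finally, polynomials are dense in $L^1(h_\kappa^2)$ and their means converge
uniformly. The weak type inequality therefore implies almost everywhere
convergence.
\end{proof}

\subsection{Sharpness of the index}
Lower bounds also come from \eqref{ode}, now combined with positivity. Fix
$y_0\in S^d$ and put
\begin{gather*}
\delta_0=\frac{d-1}2+\gamma(y_0),\qquad \CO=\{\pm wy_0:w\in G\},\qquad
\rho(x)=\min_{\xi\in\CO}d(x,\xi)\le\frac\pi2,\\
Q_n(x)=\sum_{\xi\in\CO}P_n(\xi,x),\qquad Q(r;x)=\sum_{n\ge0}Q_n(x)r^n .
\end{gather*}
The functions $Q_n$ are even and $G$-invariant, and they vanish for odd $n$.

\begin{lem}\label{lem:lower}
Let $0<4\varepsilon\le\rho=\rho(x)$ and
$r_\varphi=\exp\big(i(\rho-2\varepsilon+\varepsilon e^{i\varphi})\big)$, so that
$|r_\varphi|=e^{-\varepsilon\sin\varphi}$. Then, uniformly in $x$ and
$\varepsilon$,
\begin{equation}\label{lower}
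\rho^{-\delta_0}\lesssim
\int_0^\pi(\varepsilon\sin\varphi)^{\delta_0+1}|Q(r_\varphi;x)|\,d\varphi .
\end{equation}
Furthermore, $\limsup_{n\to\infty}n^{-\delta_0}|Q_n(x)|>0$ for every $x\in S^d$.
\end{lem}

\begin{proof}
Use Lemma \ref{lem:ode} with $y=x$ and $a=\lambda+1$, and let
$H=\sum_{\xi\in\CO}H_\xi$. Each $H_\xi$ is positive on $(\cos\rho,\infty)$.
Choose $\xi$ with $u_\xi=\cos\rho$, and keep in \eqref{ode} only the roots
orthogonal to $\xi$. On this half-line we get
$$
(z-\cos\rho)H_\xi'\le-(b+\gamma(y_0))H_\xi=-(\delta_0+1)H_\xi .
$$
So $(z-\cos\rho)^{\delta_0+1}H_\xi(z)$ is nonincreasing there. Its value at
$z=2$ is at least $3^{-\lambda-1}$, whence
\begin{equation}\label{reallower}
H(z)\ge3^{-\lambda-1}(z-\cos\rho)^{-\delta_0-1},\qquad\cos\rho<z\le2 .
\end{equation}

The function $\phi(\zeta)=H(\cos\zeta)$ is holomorphic in the strip
$0<\operatorname{Re}\zeta<\rho$, and $|\phi(\bar\zeta)|=|\phi(\zeta)|$. By
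\eqref{reallower}, $\phi(\rho-2\varepsilon)\gtrsim(\varepsilon\rho)^{-\delta_0-1}$.
For $0<\varphi<\pi$ we have $|1-r_\varphi^2|\sim\rho$, so \eqref{poisson} gives
$$
|\phi(\rho-2\varepsilon+\varepsilon e^{i\varphi})|\sim\rho^{-1}|Q(r_\varphi;x)|.
$$
By the subharmonicity of $\log|\phi|$, the integrability of $\log\sin\varphi$,
and Jensen's inequality,
\begin{align*}
\phi(\rho-2\varepsilon)&\le\exp\Big(\frac1\pi\int_0^\pi
\log|\phi(\rho-2\varepsilon+\varepsilon e^{i\varphi})|\,d\varphi\Big)\\
&\lesssim\frac1\rho\int_0^\pi(\sin\varphi)^{\delta_0+1}|Q(r_\varphi;x)|\,d\varphi .
\end{align*}
This proves \eqref{lower}.

If $Q_n(x)=o(n^{\delta_0})$, then $(1-|r|)^{\delta_0+1}Q(r;x)\to0$ as
$|r|\to1$. When $\rho>0$, this contradicts \eqref{lower} as $\varepsilon\to0$.
When $\rho=0$, it contradicts \eqref{reallower}, which gives
$Q(r;x)\gtrsim(1-r)^{-2\delta_0-1}$ for real $r$ near $1$.
\end{proof}

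For $1\le p<2$ define
$$
\delta_\kappa(p)=(2\delta_\kappa+1)\Big(\frac1p-\frac12\Big)-\frac12,
$$
so that $\delta_\kappa(1)=\delta_\kappa$. As in Meaney's work on Jacobi series
\cite{Me}, we obtain divergence from the growth of the individual terms.

\begin{thm}\label{thm:div}
Let $1\le p<2$. There is a nonnegative, even, $G$-invariant function
$f\in L^p(h_\kappa^2)$ such that $S_*^\delta f(x)=\infty$ for every $x\in S^d$
and every $0\le\delta<\delta_\kappa(p)$. In particular, both conclusions of
Theorem \ref{thm:weak} fail for $\delta<\delta_\kappa$.
\end{thm}

\begin{proof}
Choose $y_0$ with $\gamma(y_0)=\gamma^*$, so that $\delta_0=\delta_\kappa$. The
functions $q_j=Q(1-2^{-j};\cdot)$ are nonnegative and $\|q_j\|_1=\#\CO$. By
\eqref{cstar}, $\Omega(x,t)\gtrsim t^{2\delta_\kappa+1}$ for $t\le1$, so
\eqref{real} gives $\|q_j\|_\infty\lesssim2^{j(2\delta_\kappa+1)}$. Hence
$\|q_j\|_p\lesssim2^{j\beta}$, where
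$$
\beta=(2\delta_\kappa+1)(1-1/p)=\delta_\kappa-\delta_\kappa(p).
$$
Thus $f=\sum_{j\ge1}j^{-2}2^{-j\beta}q_j$ belongs to $L^p(h_\kappa^2)$. We have
$Y_nf=c_nQ_n$, where
$$
c_n=\sum_{j\ge1}j^{-2}2^{-j\beta}(1-2^{-j})^n\gtrsim n^{-\beta}(\log n)^{-2},
\qquad n\ge2 .
$$
Suppose that $S_*^\delta f(x)<\infty$. The Taylor coefficients of
$(1-r)^{\delta+1}$ are absolutely summable, so \eqref{gen} gives
$Y_nf(x)=O(n^\delta)$. Then $Q_n(x)=O(n^{\delta+\beta}\log^2n)$, and Lemma
\ref{lem:lower} forces $\delta\ge\delta_\kappa(p)$.
\end{proof}

For norm convergence the critical index is the same, but it is excluded.

\begin{thm}\label{thm:norm}
Let $y\in S^d$. Then $S_n^\delta f(y)\to f(y)$ for all $f\in C(S^d)$ if and only
if $\delta>\frac{d-1}2+\gamma(y)$. The means converge in norm for all
$f\in L^1(h_\kappa^2)$, or for all $f\in C(S^d)$, if and only if
$\delta>\delta_\kappa$.
\end{thm}

\begin{proof}
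By the uniform boundedness principle, the first property is equivalent to
$\sup_n\|K_n^\delta(\cdot,y)\|_1<\infty$. The second is equivalent to the same
bound uniformly in $y$.

If $\delta>\frac{d-1}2+\gamma(y)$, we can apply \eqref{kernel} with $\beta>0$
and a small $c_0$. Integrate it in $x$. Since
$\Omega(x,t_j)\sim\Omega(y,t_j)$ when $\rho\le t_j$, we get
$\|I_N^\delta(\cdot,y)\|_1\lesssim1$ from \eqref{thin}. For
$\delta>\delta_\kappa$ the choice $c_0=c_*$, $g=\gamma^*$ makes this uniform in
$y$.

For the converse take $y_0=y$ and
$k_n^\delta=\sum_{\xi\in\CO}K_n^\delta(\cdot,\xi)$. By symmetry,
$\|k_n^\delta\|_1\le\#\CO\,\|K_n^\delta(\cdot,y)\|_1$. It is enough to show that
\begin{equation}\label{unbounded}
\sup_n\|k_n^\delta\|_1=\infty,\qquad0\le\delta\le\delta_0 .
\end{equation}
Means of higher order are convex combinations of means of lower order, so we
may take $\delta=\delta_0$. We have
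$Q(r;x)=(1-r)^{\delta_0+1}\sum_nA_n^{\delta_0}k_n^{\delta_0}(x)r^n$ and
$|1-r_\varphi|\lesssim\rho(x)$. Hence \eqref{lower} gives, for
$\rho(x)\ge4\varepsilon$,
$$
\rho(x)^{-2\delta_0-1}\lesssim\int_0^\pi(\varepsilon\sin\varphi)^{\delta_0+1}
\sum_nA_n^{\delta_0}|k_n^{\delta_0}(x)|e^{-n\varepsilon\sin\varphi}d\varphi .
$$
Integrate in $x$, use $\sum_nA_n^{\delta_0}e^{-ns}=(1-e^{-s})^{-\delta_0-1}$,
and let $\varepsilon\to0$. We obtain
$$
\int_{S^d}\rho(x)^{-d-2\gamma(y_0)}dm(x)\lesssim\sup_n\|k_n^{\delta_0}\|_1 .
$$
For $x=y_0\cos\rho+e\sin\rho$ near $y_0$, with $e\perp y_0$, the weight
$h_\kappa^2(x)$ is comparable to
$\rho^{2\gamma(y_0)}\prod_{v\perp y_0}|\la e,v\ra|^{2\kappa_v}$. The integral
therefore diverges like $\int_0d\rho/\rho$.
\end{proof}

Suppose that $G$ is the symmetric group permuting the $d+1$ coordinates. It was
proved in \cite{X20} that the means of continuous functions converge at the
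coordinate vectors if $\delta>\frac{d-1}2+\binom d2\kappa$. It was conjectured
there that this condition is sharp at those points, and that it also
characterizes norm convergence. Theorem \ref{thm:norm} confirms the first
conjecture. The second is false: the point $(1,\dots,1)/\sqrt{d+1}$ lies on all
the mirrors, so $\delta_\kappa=\lambda_\kappa$.

\subsection{Almost everywhere convergence in $L^p$}
Let $\gamma^\circ$ be the smallest number such that
$\{y\in S^d:\gamma(y)>\gamma^\circ\}$ is finite, and let
$\varkappa=\gamma^*-\gamma^\circ\ge0$. If the roots of positive multiplicity
have rank at least $d$, then $\varkappa>0$. Indeed, otherwise some
two-dimensional subspace would be orthogonal to roots of total multiplicity
$\gamma^*$. Some further root of positive multiplicity is not orthogonal to this
subspace, and it vanishes at a unit vector $y$ in it. This gives
$\gamma(y)>\gamma^*$, which is impossible.

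\begin{thm}\label{thm:Lp}
Let $1<p<2$, $\vartheta=2/p-1$, and
$$
\delta>\delta':=\max\Big\{\delta_\kappa(p),\
\Big(\frac{d-1}2+\gamma^\circ\Big)\vartheta\Big\}.
$$
Then $S_n^\delta f\to f$ almost everywhere for every $f\in L^p(h_\kappa^2)$. If
$p\le\frac{1+2\varkappa}{1+\varkappa}$, then $\delta'=\delta_\kappa(p)$, and
this number cannot be lowered.
\end{thm}

\begin{proof}
We have $\delta_\kappa(p)=\delta_\kappa\vartheta-(1-\vartheta)/2$, so the last
sentence follows from a direct calculation and Theorem \ref{thm:div}.

Fix $c_0\in(0,1)$ and let $X=\{x:\eta(x)\ge c_0\}$. As $c_0\to0$, these sets
exhaust $S^d$ up to a null set. By \eqref{cauchy} it suffices to prove
$\|\sup_NJ_N^\delta f\|_{L^p(X,dm)}\lesssim\|f\|_p$, where $N$ runs over the
powers of $2$. Split $J_N^\delta=J_N'+J_N''$ according to whether $3\tau<c_0$
or $3\tau\ge c_0$.

\emph{The part $J_N'$.} We have
$\sup_NJ_N'f\lesssim\sum_{j\ge1}2^{-j\delta}W_jf$, where
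$$
W_jf(x)=\sup_N\frac N{2^j}\int_{2^{j-1}\le N\tau<2^j,\ 3\tau<c_0}
|P_rf(x)|\,d\theta .
$$
Choose $\delta_1>(d-1)/2$ with $\delta_1\vartheta<\delta$. The last assertion of
Proposition \ref{prop:kernel}, applied with $\delta_1$, gives
$W_jf(x)\lesssim2^{j\delta_1}\sum_wMf(wx)$ on $X$. On the other hand, with
$r_N(s)=\exp((i2^js-1)/N)$,
$$
W_jf\le\sup_N|P_{r_N(0)}f|+\int_0^1
\Big(\sum_N|P_{r_N(s)}f-P_{r_N(0)}f|^2\Big)^{1/2}ds .
$$
Uniformly in $k\ge0$ and $0\le s\le1$,
$$
\sum_N|r_N(s)^k-r_N(0)^k|^2\le\sum_N\min\{2,2^jk/N\}^2e^{-2k/N}\lesssim j .
$$
Parseval's identity and Corollary \ref{cor:real} therefore give
$\|W_jf\|_2\lesssim\sqrt j\,\|f\|_2$. By Marcinkiewicz interpolation,
$\|W_jf\|_{L^p(X,dm)}\lesssim\sqrt j\,2^{j\delta_1\vartheta}\|f\|_p$, and the
sum over $j$ converges.

\emph{The part $J_N''$.} Let $Z$ be a nonempty finite $G$-invariant subset of
$S^d$ containing all $y$ with $\gamma(y)>\gamma^\circ$. If a set $\Sigma$ of
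roots has total multiplicity greater than $\gamma^\circ$, then
$\Sigma^\perp\cap S^d\subset Z$, and so
$\max_{v\in\Sigma}|\la y,v\ra|\gtrsim d(y,Z)$. Hence
$\gamma_s(y)\le\gamma^\circ$ for $s<c\,d(y,Z)$. With \eqref{count} and
\eqref{cstar}, this gives
\begin{equation}\label{hlower}
h(y,\ell)\gtrsim\ell^{\gamma^\circ}\big(\ell+d(y,Z)\big)^{\varkappa}.
\end{equation}
For dyadic $t\in[1/N,4]$ define
$$
E_t(x)=\Big\{\theta\in[0,\tfrac\pi2]:3\tau\ge c_0,\ \
t\le\frac1N+\min_{\xi\in Z}|\theta-d(x,\xi)|<2t\Big\}
$$
and $U_tf(x)=\int_{E_t(x)}|P_rf(x)|\,d\theta$. Then
$J_N''f\lesssim N^{-\delta}\sum_tU_tf$.

Since $|E_t(x)|\lesssim t$ and $\|P_rf\|_2\le\|f\|_2$, the Cauchy--Schwarz
inequality gives $\|U_tf\|_2\lesssim t^{1/2}\|f\|_2$. For $\theta\in E_t(x)$ and
any $y$, the triangle inequality and the invariance of $Z$ give
$\ell+d(y,Z)\ge t$. So, by (iv) and \eqref{hlower},
$|P(r;x,y)|\lesssim\ell^{-b-\gamma^\circ}t^{-\varkappa}$ for $x\in X$. It
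follows that
$$
U_tf(x)\lesssim N^{\frac{d-1}2+\gamma^\circ}\log(2N)\,t^{-\varkappa}\|f\|_1,
\qquad x\in X .
$$
Interpolating again, and checking the two ends of the range of $t$, we get
$$
\|U_tf\|_{L^p(X,dm)}\lesssim\log(2N)\,N^{(\frac{d-1}2+\gamma^\circ)\vartheta}
t^{\frac{1-\vartheta}2-\varkappa\vartheta}\|f\|_p
\lesssim\log(2N)\,N^{\delta'}\|f\|_p .
$$
There are $O(\log2N)$ values of $t$, and
$\sum_NN^{\delta'-\delta}\log^2(2N)<\infty$.
\end{proof}

For $d\ge2$ and $\frac{1+2\varkappa}{1+\varkappa}<p<2$, we do not know the
critical index. The corresponding question without a weight is the spherical
form of the maximal Bochner--Riesz problem for $p<2$ studied by Tao \cite{T}.
The endpoint $\delta=\delta_\kappa(p)$ for $p>1$ is also not treated here.

\section{Ces\`aro means and almost everywhere convergence on $B^d$}

In this section and the next, $R_+$, $G$ and $h_\kappa$ refer to $\RR^d$. On the
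unit ball $B^d$ consider the weight
$$
W_{\kappa,\mu}^B(x)=h_\kappa^2(x)(1-\|x\|^2)^{\mu-1/2},
$$
where $\mu\ge0$. We allow $\kappa\equiv0$, provided $\mu>0$. The associated
weight on $S^d$ is $h_{\kappa,\mu}(x,x_{d+1})=h_\kappa(x)|x_{d+1}|^\mu$, with
group $G\times\ZZ_2$. Considering the poles and the remaining points of $S^d$
separately, we see that its index \eqref{index} is
$$
\delta_{\kappa,\mu}=\frac{d-1}2+
\max\Big\{\gamma_\kappa,\ \mu+\max_{y\in S^{d-1}}\gamma(y)\Big\}.
$$
For a weight $W$, let $\proj_n(W;f)$ be the projection onto the orthogonal
polynomials of degree $n$, and let $S_n^\delta(W;f)$ be the Ces\`aro means of
these projections.

\begin{thm}\label{thm:ball}
Let $W=W_{\kappa,\mu}^B$.
\begin{enumerate}
\item If $\delta\ge\delta_{\kappa,\mu}$, then $\sup_n|S_n^\delta(W;\cdot)|$ is
of weak type $(1,1)$ with respect to $W\,dx$, and $S_n^\delta(W;f)\to f$ almost
everywhere for all $f\in L^1(W)$.
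\item There is a nonnegative $f\in L^1(W)$ whose means of each order
$0\le\delta<\delta_{\kappa,\mu}$ are unbounded at every point.
\item The means converge in norm for all $f\in L^1(W)$, or for all continuous
$f$, if and only if $\delta>\delta_{\kappa,\mu}$.
\item For $1<p<2$, the convergence and divergence statements of Theorems
\ref{thm:Lp} and \ref{thm:div} hold in $L^p(W)$, with the indices computed for
$h_{\kappa,\mu}$.
\end{enumerate}
\end{thm}

\begin{proof}
The map $(x,x_{d+1})\mapsto x$ carries $h_{\kappa,\mu}^2d\omega$ to a multiple
of $W\,dx$. Setting $F(x,x_{d+1})=f(x)$ identifies functions on $B^d$ with
functions on $S^d$ that are even in $x_{d+1}$. Under this identification
$\proj_n(W;f)$ corresponds to $Y_nF$; see \cite[Section 3]{X05}. The positive
results of Section 2 therefore carry over. So does Theorem \ref{thm:div},
because the function constructed there is invariant under $G\times\ZZ_2$.

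For the necessity in (3), choose $y_0$ with $\delta_0=\delta_{\kappa,\mu}$. The
invariant functions $q_j$ are bounded in $L^1$, and
$S_n^\delta q_j\to k_n^\delta$ as $j\to\infty$. Also
$\#\CO\,S_n^\delta F(y_0)=\int Fk_n^\delta\,dm$ for even invariant $F$, and
$k_n^\delta$ is itself even and invariant. By \eqref{unbounded}, the operators
$S_n^\delta$ with $\delta\le\delta_{\kappa,\mu}$ are not uniformly bounded on
the even invariant functions, in either norm.
\end{proof}

\section{Ces\`aro means and almost everywhere convergence on $T^d$}

Let $T^d=\{x\in\RR^d:x_i\ge0,\ |x|\le1\}$, where $|x|=x_1+\dots+x_d$. Assume, as
in \cite{X05}, that $G$ contains the group $\ZZ_2^d$ of sign changes, and put
$$
W_{\kappa,\mu}^T(x)=h_\kappa^2(\sqrt{x_1},\dots,\sqrt{x_d})\,
\frac{(1-|x|)^{\mu-1/2}}{\sqrt{x_1\cdots x_d}},
$$
with $\kappa$ and $\mu$ not both zero. The Ces\`aro means on the simplex are not
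special cases of those on the sphere, but they have the same majorant
$J_N^\delta$.

\begin{thm}\label{thm:simplex}
All four statements of Theorem \ref{thm:ball} hold for $W=W_{\kappa,\mu}^T$ on
$T^d$, with the same indices.
\end{thm}

\begin{proof}
The map $(x,x_{d+1})\mapsto(x_1^2,\dots,x_d^2)$ carries
$h_{\kappa,\mu}^2d\omega$ to a multiple of $W\,dx$. Setting
$F(x,x_{d+1})=f(x_1^2,\dots,x_d^2)$ identifies functions on $T^d$ with functions
on $S^d$ that are even in each variable. Here $Y_{2n+1}F=0$, and
$\proj_n(W;f)$ corresponds to $Y_{2n}F$; see \cite[Section 4]{X05}. Thus
$S_n^\delta(W;f)$ corresponds to the function $\widetilde S_n^\delta F$ defined
by
\begin{equation}\label{gen2}
\sum_{n\ge0}A_n^\delta\,\widetilde S_n^\delta F\,r^{2n}
=(1-r^2)^{-\delta-1}P_rF .
\end{equation}
By Cauchy's formula, \eqref{cauchy} holds with $\widetilde S_n^\delta F$ on the
left. Every upper bound for the means in Section 2 was proved for $J_N^\delta$
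or for its symmetric kernel majorant $I_N^\delta$. So all the positive results
follow.

The functions $q_j$ and the function of Theorem \ref{thm:div} are invariant
under $G\times\ZZ_2$, hence even in each variable. If
$\widetilde S_n^\delta F(x)$ is bounded, then \eqref{gen2} gives
$Y_nF(x)=O(n^\delta)$, which is all that the proof of Theorem \ref{thm:div}
requires. Finally, define $\widetilde k_n^\delta$ by
$Q(r;x)=(1-r^2)^{\delta+1}\sum_nA_n^\delta\widetilde k_n^\delta(x)r^{2n}$. Since
$|1-r_\varphi^2|\sim\rho(x)$, the proof of \eqref{unbounded} applies to
$\widetilde k_n^\delta$. The necessity in (3) then follows as on the ball.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH}
J.-Ph. Anker, J. Dziuba\'nski and A. Hejna,
Harmonic functions, conjugate harmonic functions and the Hardy space $H^1$ in
the rational Dunkl setting,
\textit{J. Fourier Anal. Appl.} \textbf{25} (2019), 2356--2418.

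\bibitem{CLWW}
D.-C. Chang, J. Li, C. Wen and L. Wu,
Non-radial Dunkl multipliers at the $L^2$-Sobolev threshold,
arXiv:2609.14298.

\bibitem{CFZ}
X. Chen, D. Fan and J. Zhang,
Almost everywhere divergence of spherical harmonic expansions and equivalence
of summation methods, arXiv:1806.03727.

\bibitem{DWY}
F. Dai, S. Wang and W. Ye,
Maximal estimates for the Ces\`aro means of weighted orthogonal polynomial
expansions on the unit sphere,
\textit{J. Funct. Anal.} \textbf{265} (2013), 2357--2387.

\bibitem{DX07}
F. Dai and Y. Xu,
Maximal function and multiplier theorem for weighted space on the unit sphere,
\textit{J. Funct. Anal.} \textbf{249} (2007), 477--504.

\bibitem{DX09}
F. Dai and Y. Xu,
Ces\`aro means of orthogonal expansions in several variables,
\textit{Constr. Approx.} \textbf{29} (2009), 129--155.

\bibitem{DuX}
C. F. Dunkl and Y. Xu,
\textit{Orthogonal polynomials of several variables}, 2nd ed.,
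Cambridge Univ. Press, 2014.

\bibitem{dJ}
M. de Jeu,
The Dunkl transform,
\textit{Invent. Math.} \textbf{113} (1993), 147--162.

\bibitem{L}
L. Langen,
Uniform bounds on the Dunkl kernel, arXiv:2607.02176.

\bibitem{LX}
Zh.-K. Li and Y. Xu,
Summability of orthogonal expansions of several variables,
\textit{J. Approx. Theory} \textbf{122} (2003), 267--333.

\bibitem{Me}
C. Meaney,
Divergent Ces\`aro and Riesz means of Jacobi and Laguerre expansions,
\textit{Proc. Amer. Math. Soc.} \textbf{131} (2003), 3123--3128.

\bibitem{R}
M. R\"osler,
Positivity of Dunkl's intertwining operator,
\textit{Duke Math. J.} \textbf{98} (1999), 445--463.

\bibitem{RdJ}
M. R\"osler and M. de Jeu,
Asymptotic analysis for the Dunkl kernel,
\textit{J. Approx. Theory} \textbf{119} (2002), 110--126.

\bibitem{Sj}
P. Sj\"ogren,
Weak $L^1$ characterizations of Poisson integrals, Green potentials and $H^p$
spaces,
\textit{Trans. Amer. Math. Soc.} \textbf{233} (1977), 179--196.

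\bibitem{T}
T. Tao,
The weak-type endpoint Bochner--Riesz conjecture and related topics,
\textit{Indiana Univ. Math. J.} \textbf{47} (1998), 1097--1124.

\bibitem{X97}
Y. Xu,
Integration of the intertwining operator for $h$-harmonic polynomials
associated to reflection groups,
\textit{Proc. Amer. Math. Soc.} \textbf{125} (1997), 2963--2973.

\bibitem{X05}
Y. Xu,
Almost everywhere convergence of orthogonal expansions of several variables,
\textit{Constr. Approx.} \textbf{22} (2005), 67--93; arXiv:math/0312526.

\bibitem{X20}
Y. Xu,
Intertwining operator associated to symmetric groups and summability on the
unit sphere, arXiv:2004.08727.

\end{thebibliography}

\end{document}
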